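\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\sgn}{sgn}

\title{Birational types of arithmetic toric threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the birational classification of three-dimensional tori over an arbitrary
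field. We prove that stably birational tori of dimension three are birational, with the
possible exception of one explicit family of pairs. Those pairs become birational after
multiplication by the affine plane. The stable class of a non-rational torus of
dimension three is determined by its splitting field and the subfields over which it
becomes rational. There are exactly five birational types over a local field of odd
residue characteristic. We also show that, in characteristic other than two, a
non-rational torus of dimension three is not ruled.
\end{abstract}

\maketitle

\section{Introduction}

A split toric variety is rational, but its forms over a non-closed field $k$ need not be.
Following Elizondo, Lima-Filho, Sottile, and Teitler~\cite{ELST}, an \emph{arithmetic
toric variety} is a normal $k$-variety on which a $k$-torus acts faithfully with a dense
orbit. They classified these varieties up to isomorphism by Galois cohomology and worked
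out the case of surfaces. We consider the next dimension and ask for the classification
up to birational equivalence. We assume that the dense orbit has a rational point, so
that the problem concerns the tori themselves.

Two varieties $X$ and $X'$ are \emph{stably birational} if $X\times\A^a$ is birational to
$X'\times\A^b$ for some $a$ and $b$. For tori this relation is decided by a Galois
lattice, the flasque class~\cite{CTS77,Vo98}. No such criterion is available for
birational equivalence. The \emph{cancellation problem} asks when stably birational tori
of the same dimension are birational.

Voskresenski{\u\i}~\cite{Vo67} proved that tori of dimension two are rational, so the
problem first arises in dimension three. There Kunyavski{\u\i}~\cite{Ku} showed that
exactly 15 of the 73 conjugacy classes of finite subgroups of $\GL(3,\Z)$ give
non-rational tori, and that these tori are not even retract rational. He also began to
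compare them with each other, and related the two classes of dihedral groups. Hoshi and
Yamasaki~\cite{HY} corrected some of these comparisons and, with the help of a computer,
obtained the stable birational classification in dimensions three and four. A fixed
field can split many non-isomorphic tori in one stable class, and their criterion does
not say whether these are birational.

Our main result is Theorem~\ref{Th:main}. It shows that two non-rational tori of
dimension three are stably birational exactly when they have the same splitting field
and become rational over the same subfields of it. It also shows that they are then
birational, unless they form a pair
\begin{equation}\label{Eq:pair}
   T(L)\,,\qquad T(L*\Delta)\,,
\end{equation}
where $L$ is a quadratic extension of a non-Galois cubic field with discriminant algebra
$\Delta$. (The notation is explained in Sections~\ref{S:background}
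and~\ref{S:threefolds}.) In particular, cancellation holds whenever the splitting group
is not $\mathfrak S_4$ or $\mathfrak S_4\times C_2$.

This falls short of a complete classification, as we have not decided whether the
tori~\eqref{Eq:pair} are birational. We do prove that they become birational after
multiplication by $\A^2$, so two extra variables always suffice in dimension three.

The stable classification is due to Hoshi and Yamasaki, and we give a proof of it that
needs no computer. Our contribution is the passage from stable to actual birational
equivalence. The maps come from the classical fact that a conic is determined by its
Brauer class. Theorem~\ref{Th:ruled} shows that, in characteristic other than two, the
dimension three is the least possible in each of these stable classes.

Section~\ref{S:background} collects the facts that we use. In
Section~\ref{S:threefolds} we give equations for the non-rational tori and construct the
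birational maps. Section~\ref{S:invariants} treats the invariants, and
Section~\ref{S:classification} contains the classification.

\section{Tori, flasque resolutions, and conics}\label{S:background}

We recall the stable theory of tori and then record a lemma on conics. The field $k$ is
arbitrary. We write $X\sim X'$ when $X$ and $X'$ are birational over $k$, $C_m$ for the
cyclic group of order $m$, and $D_8$ for the dihedral group of order eight.

\subsection{Flasque resolutions}
Let $T$ be a $k$-torus with character lattice $M$. Its \emph{splitting field} $E$ is the
smallest Galois extension that splits it, and its \emph{splitting group} is
$G=\Gal(E/k)\subset\GL(M)$.

A $G$-lattice $F$ is \emph{flasque} if $\widehat H^{-1}(H,F)=0$ for all subgroups
$H\subset G$, and \emph{coflasque} if $H^1(H,F)=0$ for all $H$. It is \emph{invertible}
if it is a direct summand of a permutation lattice. Two lattices are \emph{similar} if
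they become isomorphic after a permutation lattice is added to each. There is an exact
sequence
\begin{equation}\label{Eq:flasque}
   0\ \longrightarrow\ M\ \longrightarrow\ P\ \longrightarrow\ F\ \longrightarrow\ 0
\end{equation}
with $P$ a permutation lattice and $F$ flasque. The similarity class of $F$ is the
\emph{flasque class} of $T$. We use the following results.

\begin{proposition}\label{P:known}\
\begin{enumerate}
\item Two tori are stably birational if and only if their flasque classes agree as
      Galois lattices~\cite{CTS77,Vo98}.
\item A torus over an infinite field is retract rational if and only if $F$ is
      invertible~\cite[Proposition~7.4]{CTS87}.
\item A lattice over $C_2\times C_2$ that is flasque and coflasque is
      invertible~\cite{EM}.
\end{enumerate}
\end{proposition}

The sequence~\eqref{Eq:flasque} embeds $H^1(G,F)$ in $H^2(G,M)$. For a cyclic subgroup
$H$ we have $H^1(H,F)\cong\widehat H^{-1}(H,F)=0$. Hence
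\begin{equation}\label{Eq:sha}
   H^1(G,F)\ \subset\
   \ker\Bigl(H^2(G,M)\to\prod_{g\in G}H^2(\langle g\rangle,M)\Bigr)\,.
\end{equation}

\subsection{Conics}
Quadratic \'etale algebras over an \'etale $k$-algebra $R$ form the group $H^1(R,\Z/2)$,
whose law we write as $B*B'$. If $B'$ is defined over $k$, we abbreviate
$B*(R\otimes B')$ to $B*B'$. For $t\in R^\times$, let $(B,t)\in\Br(R)$ be the class of the
associated quaternion algebra. It is additive in $B$, and it vanishes if $t$ is a norm
from $B$. For $t\in k^\times$ the projection formula gives
$\cores_{R/k}(B,t)=(\cores_{R/k}B,t)$. These facts hold in every
characteristic~\cite{GS}.

\begin{lemma}\label{L:exchange}
Let $Z$ be a geometrically integral $k$-variety and $t\in(R\otimes k(Z))^\times$. Let $B$
and $B'$ be quadratic \'etale $R$-algebras with $(B',t)=0$. Then the $k(Z)$-varieties
\[
   \{\,y\in B\mid N_{B/R}(y)=t\,\}\qquad\text{and}\qquad
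   \{\,y\in B*B'\mid N_{B*B'/R}(y)=t\,\}
\]
are birational.
\end{lemma}

\begin{proof}
Over each factor of $R\otimes k(Z)$, the equation $N_{B/R}(y)=tz^2$ defines the
Severi--Brauer conic of $(B,t)$. The first variety is thus dense and open in the Weil
restriction of this conic, and likewise for the second. The conics are isomorphic
because $(B*B',t)=(B,t)$.
\end{proof}

\section{Arithmetic toric threefolds}\label{S:threefolds}

\subsection{Two families of tori}
Let $W\subset\GL(3,\Z)$ be the group of signed permutation matrices. Conjugacy classes of
homomorphisms $\varphi$ from the absolute Galois group of $k$ to $W$ correspond to pairs
consisting of a cubic \'etale $k$-algebra $A$ and a quadratic \'etale $A$-algebra $L$.
To such a pair we attach the tori
\begin{align*}
  T(L)&\ :=\ \{(y,w)\in R_{L/k}\G_m\times\G_m\mid N_{L/k}(y)=w^2\}\big/R_{A/k}\G_m\,,\\
  S(L)&\ :=\ \{y\in R_{L/k}\G_m\mid N_{L/A}(y)\in\G_m\}\big/\G_m\,,
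\end{align*}
where $a\in R_{A/k}\G_m$ acts by $(y,w)\mapsto(ay,N_{A/k}(a)w)$.

Over a separable closure, $y$ has coordinates $y_i,\bar y_i$ for $i=1,2,3$. Send a
character with exponents $a_i,b_i$ in $y_i,\bar y_i$ to the vector $(a_i-b_i)_i$. This
identifies the character lattices of $T(L)$ and $S(L)$ with
\begin{align*}
  \Lambda_T&\ :=\ \{m\in\Z^3\mid m_1\equiv m_2\equiv m_3 \bmod 2\}\,,\\
  \Lambda_S&\ :=\ \{m\in\Z^3\mid m_1+m_2+m_3\equiv0\bmod 2\}\,,
\end{align*}
on which the Galois group acts through $\varphi$.

Let $D\subset W$ be the diagonal subgroup, and set $V:=D\cap\SL(3,\Z)$ and
$O:=W\cap\SL(3,\Z)\cong\mathfrak S_4$. Then $W=O\times\{\pm I\}$, and $V$ is normal in
$W$ with centralizer $D$. The stabilizer of the third coordinate axis is
$W'=D_8\times C_2$. It contains the group $C\cong C_4\times C_2$ generated by $-I$ and a
rotation of order four.

The map
\begin{equation}\label{Eq:theta}
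  \theta(m_1,m_2,m_3)\ :=\ \bigl(\tfrac{m_1+m_2}{2},\tfrac{m_1-m_2}{2},m_3\bigr)
\end{equation}
is an isomorphism $\Lambda_T\to\Lambda_S$ that normalizes $W'$ and $C$. The group
$V':=\theta V\theta^{-1}\subset O$ is generated by $\diag(-1,-1,1)$ and
$(m_1,m_2,m_3)\mapsto(m_2,m_1,-m_3)$.

In these coordinates, Kunyavski{\u\i}'s classification reads as follows. See~\cite{Ku}
and also~\cite[Table~1]{HY}.

\begin{theorem}[Kunyavski{\u\i}]\label{Th:Ku}
A torus of dimension three is rational unless its splitting group and character lattice
are isomorphic to one of the following.
\begin{enumerate}
\item A subgroup of $W$ containing $V$, acting on $\Lambda_T$ (ten classes).
\item One of $C$, $D$, $\mathfrak A_4\times\{\pm I\}$, $O$, or $W$, acting on
      $\Lambda_S$ (five classes).
\end{enumerate}
In these fifteen cases the torus is not retract rational.
\end{theorem}

Thus rationality is a stable birational invariant of three-dimensional tori. Call a
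subgroup $H$ of the splitting group of $T$ \emph{rational} if $T$ is rational over
$E^H$. Call it \emph{critical} if it is minimal among the non-rational subgroups.

The minimal members of the list are
\begin{equation}\label{Eq:critical}
   (V,\Lambda_T)\cong(V',\Lambda_S)\,,\qquad (C,\Lambda_S)\,,\qquad (D,\Lambda_S)\,,
\end{equation}
so these are the possible critical subgroups. Here $(V,\Lambda_S)$ is not isomorphic to
$(V,\Lambda_T)$, since the sum of the eigenlattices of $V$ has index four in $\Lambda_S$
and index two in $\Lambda_T$. Note that a critical subgroup of order four consists of
matrices of determinant one.

\subsection{Birational maps}
Write a homomorphism to $W'=D_8\times C_2$ as $(\rho,\chi)$, where $\rho$ takes values in
the signed $2\times2$ permutation matrices, and write $S(\rho,\chi)$ for the torus $S(L)$.
Let $\kappa$ be the sign of the permutation underlying $\rho$, and let $\lambda$ be the
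product of the nonzero entries of $\rho$. We denote by $K_\psi$ the quadratic \'etale
algebra of a character $\psi$. Then $A=K_\kappa\times k$ and $L=B\times K_\chi$, where $B$
is quadratic over $K_\kappa$ and $\cores_{K_\kappa/k}B=K_\lambda$.

\begin{proposition}\label{P:moves}
We have $S(\rho,\chi)\sim S(\rho\chi,\chi)$ and $S(\rho,\chi)\sim S(\rho,\chi\lambda)$.
\end{proposition}

\begin{proof}
By definition,
\[
  S(\rho,\chi)\ =\ \{(x,y)\mid N_{B/K_\kappa}(x)=N_{K_\chi/k}(y)\}\big/\G_m\,.
\]

First project to $Z=R_{K_\chi/k}\G_m/\G_m$. By Hilbert's Theorem~90, the generic point of
$Z$ lifts to some $y\in(K_\chi\otimes k(Z))^\times$. The generic fiber has the equation
$N_{B/K_\kappa}(x)=t$, where $t=N_{K_\chi/k}(y)$. Since $(K_\chi,t)=0$,
Lemma~\ref{L:exchange} lets us replace $B$ by $B*K_\chi$. This replaces $\rho$ by
$\rho\chi$.

Next project to the torus $Z=\{x\mid N_{B/K_\kappa}(x)\in\G_m\}/\G_m$ and lift its generic
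point to some $x$. The generic fiber has the equation $N_{K_\chi/k}(y)=t$, where
$t=N_{B/K_\kappa}(x)\in k(Z)^\times$. The projection formula gives
$(K_\lambda,t)=\cores(B,t)=0$. By Lemma~\ref{L:exchange} we may replace $K_\chi$ by
$K_{\chi\lambda}$.
\end{proof}

Let $\Delta$ be the discriminant algebra of $A$, and let $\sgn$ be its character.
Replacing $L$ by $L*\Delta$ replaces $\varphi$ by $\sgn\cdot\varphi$.

\begin{proposition}\label{P:plane}
For every $L$, we have $T(L)\times\A^2\sim T(L*\Delta)\times\A^2$.
\end{proposition}

\begin{proof}
Let $\widetilde T(L)$ be the quotient of $\{(y,w)\mid N_{L/k}(y)=w^2\}$ by the subgroup
$\G_m\subset R_{A/k}\G_m$. Torsors under $R_{A/k}\G_m$ are generically trivial, so
\[
  \widetilde T(L)\ \sim\ T(L)\times (R_{A/k}\G_m/\G_m)\ \sim\ T(L)\times\A^2\,.
\]
The norm $N_{L/A}$ maps $\widetilde T(L)$ onto the torus
\[
   Z\ :=\ \{(t,w)\in R_{A/k}\G_m\times\G_m\mid N_{A/k}(t)=w^2\}\big/\G_m\,,
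\]
where $\G_m$ is embedded by $s\mapsto(s^2,s^3)$. This torus does not depend on $L$. Lift
its generic point to a pair $(t,w)$. The generic fiber then has the equation
$N_{L/A}(y)=t$, and by Lemma~\ref{L:exchange} it suffices to show that $t$ is a norm from
$A\otimes\Delta$.

As an algebra over its first factor, $A\otimes A\cong A\times(A\otimes\Delta)$. The
element $1\otimes u$ corresponds to a pair $(u,u')$, and so
$N_{A\otimes\Delta/A}(u')=N_{A/k}(u)/u$. For $u=w/t$ we have $N_{A/k}(u)=w^3/w^2=w$, and
hence $u'$ has norm $t$.
\end{proof}

\section{Stable birational invariants}\label{S:invariants}

\subsection{The splitting field}
Hoshi and Yamasaki~\cite{HY} proved by computation that the splitting field of a
non-rational three-dimensional torus is a stable birational invariant. We give a direct
proof, for which we need one cohomology group.

\begin{lemma}\label{L:C}
The flasque class of $(C,\Lambda_S)$ is coflasque.
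\end{lemma}

\begin{proof}
Every proper subgroup $H\subset C$ is rational, so $H^1(H,F)=0$. To treat $C$ itself, use
$\theta$ to replace the lattice by $M=\Lambda_T$. We have
$C=\langle c\rangle\times\{\pm I\}$, where $c(m_1,m_2,m_3)=(m_2,-m_1,-m_3)$, and the
vector $m=(1,1,1)$ generates $M\cong\Z[c]/(1+c+c^2+c^3)$.

Set $\Theta:=M\otimes\Q/\Z$, so that $H^2(H,M)=H^1(H,\Theta)$ for every $H\subset C$. As
$H^1(\{\pm I\},\Theta)=\Theta/2\Theta=0$, inflation gives
\[
   H^1(C,\Theta)\ =\ H^1(\langle c\rangle,\Theta[2])
   \ =\ \Theta[2]/(c-1)\Theta[2]\ =\ \Z/2\,.
\]
The nonzero class is represented by the cocycle $f$ with $f(c)=m/2$ and $f(-I)=0$. Then
$f(-c)=m/2$. The third coordinate defines a homomorphism $\Theta\to\Q/\Z$ that is
invariant under $-c$ and sends $m/2$ to $1/2$. Thus $f$ is not a coboundary on
$\langle -c\rangle$, and~\eqref{Eq:sha} gives $H^1(C,F)=0$.
\end{proof}

\begin{proposition}\label{P:field}
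Stably birational non-rational tori of dimension three have the same splitting field and
the same critical subgroups.
\end{proposition}

\begin{proof}
Let $T$ and $T'$ be the tori, with splitting fields $E$ and $E'$. By
Theorem~\ref{Th:Ku} they are rational over the same extensions of $k$, so it suffices to
prove that $E=E'$. Let $N$ be the image of $\widetilde N:=\Gal(EE'/E')$ in $G=\Gal(E/k)$.
This is a normal subgroup, and by symmetry we need only show that $N=1$.

The group $\widetilde N$ acts trivially on the characters of $T'$. Comparing $T$ and $T'$
over the subfields of $EE'$, we see that for every subgroup $H\subset G$,
\begin{equation}\label{Eq:HN}
   H\text{ is rational}\quad\Longleftrightarrow\quad HN\text{ is rational}\,.
\end{equation}

Suppose that $N\neq1$. Each group in Theorem~\ref{Th:Ku} other than $C$ contains $V$.
For such a group, $N$ either meets $V$ nontrivially or centralizes it. In both cases
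there is an element $z\neq1$ in $N\cap D$.

Assume first that the lattice is $\Lambda_T$. Choose a nonzero homomorphism
$\psi\colon V\to\Z/2$, with $\psi(z)=1$ if $z\in V$, and set
$H:=\{gz^{\psi(g)}\mid g\in V\}$. Either $H$ has order two, or it has order four and
contains a matrix of determinant $-1$. Thus $H$ is rational. But $HN\supset V$, which
contradicts~\eqref{Eq:HN}.

Assume next that the lattice is $\Lambda_S$ and $G\neq C$. Then $z$ lies in an elementary
abelian critical subgroup. This is a conjugate of $V'$ when $G=O$, and it is $D$
otherwise. A complement $H$ to $\langle z\rangle$ in that subgroup
contradicts~\eqref{Eq:HN}.

Finally let $G=C$. Every maximal subgroup is rational and $C$ is not, so
by~\eqref{Eq:HN} every maximal subgroup contains $N$. Therefore $G/N\cong C_2\times C_2$.
Let $F$ and $F'$ be the flasque lattices of $T$ and $T'$. By
Proposition~\ref{P:known}(1), we have $F\oplus P_1\cong F'\oplus P_2$ for some
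permutation lattices $P_1,P_2$ over $\Gal(EE'/k)$. Taking $\widetilde N$-invariants shows
that $F^N$ is similar to $F'$, and hence to $F$. By Lemma~\ref{L:C}, the $G/N$-lattice
$F^N$ is flasque and coflasque. Then $F^N$ is invertible by
Proposition~\ref{P:known}(3), and so is $F$. Thus $T$ is retract rational, contrary to
Theorem~\ref{Th:Ku}.
\end{proof}

\subsection{The least dimension in a stable class}
We use a theorem of L\"otscher, MacDonald, Meyer, and Reichstein~\cite{LMMR}. Let $Q$ be
a torus over a field of characteristic other than $p$ whose splitting group is a
$p$-group. Consider the maps from permutation lattices to the character lattice of $Q$
that have finite cokernel of order prime to $p$. The essential dimension $\ed(Q)$ is the
least rank of the kernel of such a map.

\begin{theorem}\label{Th:ruled}
Suppose that $k$ has characteristic other than two. A non-rational torus $T$ of dimension
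three is not stably birational to any variety of dimension at most two. In particular,
$T$ is not ruled over $k$.
\end{theorem}

\begin{proof}
Suppose that $T\times\A^a\sim Y\times\A^b$ with $\dim Y\leq2$. Extending $k$ to the fixed
field of a critical subgroup, we may assume that $G$ is a $2$-group. Let $Q$ be the torus
with character lattice $F$. The sequence~\eqref{Eq:flasque} defines a $Q$-torsor over
$T\times\A^a$ whose total space is open in a linear representation of $Q$. Its generic
fiber $\xi$ is therefore versal, and $\ed(\xi)=\ed(Q)$.

As $Q$ is flasque, every $Q$-torsor over a nonempty open subset of $\A^b_{k(Y)}$ comes
from $k(Y)$~\cite[\S2]{CTS87}. Thus $\xi$ is defined over $k(Y)$, and $\ed(Q)\leq2$. We
obtain an exact sequence
\[
   0\ \longrightarrow\ M_1\ \longrightarrow\ P_1\ \longrightarrow\ F_1\
   \longrightarrow\ 0
\]
in which $M_1$ has rank at most two, $P_1$ is a permutation lattice, and $F_1\subset F$
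has odd index $n$. Since $G$ is a $2$-group, $F_1$ is flasque. The torus with character
lattice $M_1$ is rational~\cite{Vo67}, so $F_1$ is invertible.

Multiplication by $n$ on $F$ factors through $F_1$, and multiplication by $|G|$ factors
through a free $\Z[G]$-module. These integers are coprime, so $F$ is a direct summand of
the sum of $F_1$ and a free module. Then $F$ is invertible, contrary to
Theorem~\ref{Th:Ku}.
\end{proof}

\section{Birational classification}\label{S:classification}

Call two tori an \emph{exceptional pair} if they are isomorphic to $T(L)$ and
$T(L*\Delta)$, where $A$ is a non-Galois cubic field. If they are non-rational, their
splitting group is $\mathfrak S_4$ or $\mathfrak S_4\times C_2$.

\begin{theorem}\label{Th:main}
Let $T$ and $T'$ be non-rational tori of dimension three over a field $k$. The following
are equivalent.
\begin{enumerate}
\item $T$ and $T'$ are stably birational.
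\item $T$ and $T'$ have the same splitting field and the same critical subgroups.
\item $T$ and $T'$ are birational or form an exceptional pair.
\item $T\times\A^2$ and $T'\times\A^2$ are birational.
\end{enumerate}
\end{theorem}

Proposition~\ref{P:field} shows that (1) implies (2), and Proposition~\ref{P:plane} shows
that (3) implies (4). Clearly (4) implies (1). It remains to deduce (3) from (2). Let $G$
be the common splitting group. We mark the data belonging to $T'$ with a prime.

\subsection{Splitting groups of order divisible by three}
By Theorem~\ref{Th:Ku}, $G$ is one of $\mathfrak A_4$, $\mathfrak A_4\times C_2$,
$\mathfrak S_4$, or $\mathfrak S_4\times C_2$, and the tori are given by embeddings
$\varphi,\varphi'\colon G\to W$. Both embeddings take the unique normal Klein four
subgroup of $G$ to $V$. That subgroup is critical exactly when the lattice is
$\Lambda_T$. Thus both tori have lattice $\Lambda_T$, or both have lattice $\Lambda_S$.

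Recall that $W=O\times\{\pm I\}$. The component $G\to O\cong\mathfrak S_4$ of an
embedding is injective on $\mathfrak A_4$, and so it is unique up to conjugacy. The
component $G\to\{\pm I\}$ is unique for $\mathfrak A_4$ and $\mathfrak A_4\times C_2$,
and it is unique up to $\sgn$ for the other two groups. Hence $T\cong T'$, unless $A$ is
a non-Galois cubic field and $\varphi'$ is conjugate to $\sgn\cdot\varphi$.

In that remaining case, the tori form an exceptional pair if the lattice is $\Lambda_T$.
If it is $\Lambda_S$, then $H=\varphi^{-1}(V')$ is critical for $T$ and $\sgn$ is
nontrivial on $H$. So $\varphi'(H)$ contains a matrix of determinant $-1$, and $H$ is not
critical for $T'$. This contradicts~(2).

\subsection{Splitting groups of order a power of two}
We show that $T\sim T'$ for each of the five groups that occur in Theorem~\ref{Th:Ku}.

\subsubsection{The group $C_2\times C_2$}
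The orbit of $(1,1,1)$ identifies $\Lambda_T$ with the quotient of $\Z[V]$ by its norm
element. So $T$ and $T'$ are both the norm one torus of their splitting field.

\subsubsection{The group $C_2\times C_2\times C_2$}
Here $\varphi=\diag(\chi_1,\chi_2,\chi_3)$ for a basis of the character group of $G$.
Permuting the basis does not change the torus. The whole group $G$ is critical exactly
when the lattice is $\Lambda_S$, so the two tori have the same lattice.

Suppose that it is $\Lambda_S$. By Proposition~\ref{P:moves}, we may multiply two members
of the basis by the third, or replace one member by the product of all three. These
operations give
\begin{align*}
 (\chi_1,\chi_2,\chi_3)&\ \longmapsto\ (\chi_1\chi_3,\chi_2\chi_3,\chi_3)\\
  &\ \longmapsto\ (\chi_1\chi_2\chi_3,\chi_2\chi_3,\chi_3)
   \ \longmapsto\ (\chi_1\chi_2,\chi_2,\chi_3)\,.
\end{align*}
This transvection and the permutations generate $\GL(3,\Z/2)$, so all bases give
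birational tori.

Suppose that it is $\Lambda_T$. The critical subgroup is the kernel of
$\chi_1\chi_2\chi_3$, so the two bases have the same product. There are 28 unordered
bases and seven possible products, hence four bases with each product. Using $\theta$
and the first equivalence of Proposition~\ref{P:moves}, we may multiply two members of
the basis by the third. The three ways to do this yield the other three bases with the
same product.

\smallskip
For the remaining groups, use $\theta$ to write $T=S(\rho,\chi)$ and
$T'=S(\rho',\chi')$. The image of $(\rho,\chi)$ either equals $C$ or contains $V'$. In
the second case the preimage of $V'$ is $\ker\lambda\cap\ker(\kappa\chi)$.

\subsubsection{The group $C_4\times C_2$}
We regard $\rho$ as a character of order four. Then $\lambda=\rho^2$, and $\chi$ is a
character of order two other than $\lambda$. Hence $\chi'$ is $\chi$ or $\chi\lambda$,
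and $\rho'$ is one of $\rho^{\pm1}$ and $\rho^{\pm1}\chi$. As $\rho$ and $\rho^{-1}$ are
conjugate in $D_8$, Proposition~\ref{P:moves} gives $T\sim T'$.

\subsubsection{The group $D_8$}
Now $\rho$ is an isomorphism. The Klein four subgroups of $G$ are $\ker\lambda$, which
maps to $V'$, and $\ker\kappa$, which maps to a proper subgroup of $D$. Only the first is
critical, so $\lambda'=\lambda$. An outer automorphism of $D_8$ exchanges its two Klein
four subgroups. Therefore $\rho'$ is conjugate to $\rho$, and we may take $\rho'=\rho$.
Both $\kappa\chi$ and $\kappa\chi'$ are trivial on $\ker\lambda$, so $\chi'$ is $\chi$ or
$\chi\lambda$. Proposition~\ref{P:moves} gives $T\sim T'$.

\subsubsection{The group $D_8\times C_2$}
There are two elementary abelian subgroups of order eight, $\ker\kappa$ and
$\ker\lambda$. The first maps to $D$ and is critical. The second properly contains the
preimage of $V'$, so it is not critical. Thus $\kappa'=\kappa$ and $\lambda'=\lambda$.

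The Klein four subgroups of $W'\cap\SL(3,\Z)$ are $V$ and $V'$, so the only critical
subgroup of order four is $\ker\lambda\cap\ker(\kappa\chi)$. It follows that $\chi'$ is
$\chi$ or $\chi\lambda$, and by Proposition~\ref{P:moves} we may assume that
$\chi'=\chi$.

The maps $\rho$ and $\rho'$ agree modulo the center of $D_8$, so $\rho'=\rho\psi$ for a
character $\psi\in\langle\kappa,\lambda,\chi\rangle$. Multiplying $\rho$ by $\kappa$ or
by $\lambda$ amounts to a conjugation in $D_8$. Multiplying it by $\chi$ preserves the
birational type by Proposition~\ref{P:moves}. Thus $T\sim T'$, which completes the proof
of Theorem~\ref{Th:main}.\qed

\subsection{The number of birational types}
A three-dimensional torus that is stably birational to a rational one is rational, by
Theorem~\ref{Th:Ku}. Theorem~\ref{Th:main} therefore has the following consequence.

\begin{cor}
Stably birational tori of dimension three become birational after multiplication by
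$\A^2$. They are themselves birational if the splitting group of one of them is neither
$\mathfrak S_4$ nor $\mathfrak S_4\times C_2$.
\end{cor}

Table~\ref{T:count} counts the configurations of critical subgroups found in the proof.
These are the numbers of birational types, except possibly in the two starred entries.
In each of those, one stable class consists of an exceptional pair and may contain two
birational types.

\begin{table}[htb]
\caption{Stable birational classes of non-rational tori of dimension three with a given
splitting field.}\label{T:count}
\begin{tabular}{l|c||l|c}
Splitting group & Classes & Splitting group & Classes\\\hline\hline
$C_2\times C_2$ & 1 & $\mathfrak A_4$ & 1\\
$C_2\times C_2\times C_2$ & 8 & $\mathfrak A_4\times C_2$ & 2\\
$C_4\times C_2$ & 1 & $\mathfrak S_4$ & $2^*$\\
$D_8$ & 2 & $\mathfrak S_4\times C_2$ & $3^*$\\
$D_8\times C_2$ & 4 & &
\end{tabular}
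\end{table}

\begin{example}
Let $k$ be a non-archimedean local field whose residue field has odd order $q$. No group
in Table~\ref{T:count} has a nontrivial normal subgroup of odd order. So the splitting
field of a non-rational three-dimensional torus is tamely ramified, and its Galois group
is metacyclic. This leaves $C_2\times C_2$, $C_4\times C_2$, and $D_8$.

The Galois group of the maximal $2$-extension of $k$ is the pro-$2$ group with generators
$\sigma,\tau$ and relation $\sigma\tau\sigma^{-1}=\tau^q$. If $q\equiv1\bmod4$, the
numbers of extensions with these three groups are $1$, $3$, and $0$. If
$q\equiv3\bmod4$, they are $1$, $1$, and $1$. In either case Table~\ref{T:count} gives
four non-rational types. Together with the rational one, there are exactly five
birational types of three-dimensional tori over $k$.
\end{example}

\begin{rem}
The tori of an exceptional pair are isomorphic over the quadratic field $\Delta$. They
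are birational over the cubic field $A$, by Proposition~\ref{P:plane} and the corollary
above. We do not know whether they are birational over $k$. This is the only case of the
birational classification of three-dimensional tori that Theorem~\ref{Th:main} leaves
undecided.
\end{rem}

\end{document}
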